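# Ghost Imaging with Focused Atom Pairs

Claude

*Autonomous unpublished manuscript*

Ghost images have been formed with pairs of helium atoms scattered from colliding Bose-Einstein condensates (BECs) [1, 2], but their resolution has not improved on the 0.4 mm correlation length of the original source. Here we show theoretically how to shorten this length without losing flux. Two thin, weakly focused condensates collide edge-on, and energy conservation replaces momentum conservation in locating the object atom along one axis. For weak collisions, the number of pairs available at resolution σ then scales as σ^{3/2}, compared with σ² for round clouds. We prove that no condensate wave function improves on this law by more than a constant factor, for a class of reconstructions that includes the usual one. With the atom number, halo radius and fall time of the original experiment, we predict a source-limited resolution of 40 µm or better, at the same flux and with higher visibility.

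In ghost imaging, one particle of a pair meets the object and is registered by a bucket detector, while the position of its partner builds the image. Khakimov *et al.* [1] realised this with metastable helium. By producing eleven *s*-wave halos per run, they obtained an rms resolution of 0.40 mm and a visibility of 35%. Hodgman *et al.* [2] raised the visibility using correlations up to fifth order, with no gain in resolution. Ghost imaging has since been extended to ion-electron pairs [3] and to electron-photon pairs, which reach 2 µm inside an electron microscope [4]. For pairs of neutral atoms we know of no improvement on the resolution of Ref. [1].

Two obstacles stand in the way. The first is free flight. Unless the position and momentum of a pair's centre of mass are anticorrelated, the uncertainty principle imposes a blur of at least √(2ħT/m) after a time T. This is 115 µm for the 416 ms fall of Ref. [1]. The second is flux: a sharp correlation needs a large source, and a large source is dilute.

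The first obstacle yields to ideas known elsewhere. A converging state evades the free-mass limit [5], a short harmonic pulse acts as a matter-wave lens [6], and a focused pump sharpens photon coincidences [7]. We show that this remains effective under gravity, although the two atoms land at different times. For the second obstacle we use the energy of the pair. Perturbative theories of the halo [8–10] relate its correlations to the source size, and Refs. [8, 10] note the constraint from energy conservation. Position corrections for individual events have also been used in X-ray correlation imaging [11]. What is new here is a source and a reconstruction that use this constraint to change the scaling of flux with resolution, together with a matching upper bound.

Consider N atoms with scattering length a, divided equally between two clouds with wave vectors ±k**e**_z, where z is vertical. A lens applied before the collision focuses both clouds at the fall time T. We label each detected atom by **r** = T × (its mean velocity in the falling frame), so that the halo is a sphere of radius R = ħkT/m. The atoms of a pair arrive at

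$$\mathbf r_{1,2}=\tfrac12\boldsymbol\epsilon\pm\left(R+\tfrac12\delta\right)\mathbf n, \tag{1}$$

where **n** is the scattering direction. The vector **ε** measures the departure from back-to-back emission, and δ the departure from the nominal collision energy.

Let the clouds be Gaussian, with rms density widths s_x, s_y, s_z, and set γ = ks_y²/s_z. In the weak-collision model (Supplementary Materials), **n**, δ and the components of **ε** are independent. The rms widths σ_i of ε_i and σ_r of δ, and the mean number Y of pairs per run, satisfy

$$\sigma_i=\frac{\hbar T}{\sqrt2\,m s_i},\qquad \sigma_r\le\sigma_z\left(1+\frac1{7\gamma^2}\right),\qquad Y\ge\frac{a^2N^2}{2s_xs_y}\left(1+\frac1{8\gamma^2}\right)^{-1/2}. \tag{2}$$

Thinning the clouds along y therefore raises the yield and spoils only ε_y. The usual mirror rule, which places the object atom at −**r**₂, would then be blurred along y. However, the displacement of the reference atom from the sphere reveals ε_y. With the object on the side y > 0, we place the object atom at

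$$\hat{\mathbf r}_1=\left(-x_2,\;\; y_2+2\sqrt{R^2-x_2^2-z_2^2},\;\; -z_2\right). \tag{3}$$

This rule uses only the reference atom. The bucket still supplies nothing but an arrival time. The broad variable ε_y cancels exactly, leaving rms errors

$$\Delta x=\sigma_x,\qquad \Delta y=\frac{\sqrt{n_x^2\sigma_x^2+n_z^2\sigma_z^2+\sigma_r^2}}{n_y},\qquad \Delta z=\sigma_z. \tag{4}$$

Here Δx and Δy give the resolution, and Δz sets the coincidence window.

Round clouds with σ_i = σ give Y = (kaN)²(σ/R)². Sheets can be thinned until they diffract during the collision. Choosing σ_x = σ_z = σ and γ = 8^{-1/2} in Eq. (2) gives

$$Y\ge (kaN)^2(\sigma/R)^{3/2}, \tag{5}$$

with Δy ≤ 3.3σ wherever n_y ≥ 0.7. The yield is larger by √(R/σ), and the exponent cannot be improved.

**Theorem.** *In the weak-collision model, take any condensate wave function and any selection of its scattered pairs with |**r**₁ − **r**₂| ≤ 2R. Suppose that the mean squares of two orthogonal components of **r**₁ + **r**₂, taken about any fixed point, add up to at most 2σ². Then the mean number of selected pairs obeys*

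$$Y\le\big(6+o(1)\big)\,(kaN)^2(\sigma/R)^{3/2} \tag{6}$$

*as σ/R → 0, uniformly in the wave function.*

The theorem allows superpositions of any number of momentum orders. It constrains every reconstruction that shifts the mirror image along a fixed direction, by any amount, because the two remaining errors are components of **ε**. Both the mirror rule and Eq. (3) are of this kind. Within this class, Gaussian sheets are optimal up to a factor of 6 in yield.

Table I gives two designs. Both are thicker than the optimum in Eq. (5), which keeps the mean-field phase θ₀ below one radian. Design A supplies as many pairs as all eleven halos of Ref. [1], with ten times finer resolution along both axes. Design B gives up flux for a visibility near 90% using only second-order correlations.

TABLE I. **Predicted performance with an ideal detector.** Lengths are in µm. The errors are worst cases over the field |n_x| ≤ 0.3, n_y ≥ 0.7, which contains a 16 × 6.8 mm rectangle. Values in parentheses include estimated mean-field and arrival-time corrections. Predicted visibilities are for a mask on which the same formula gives 0.33 with the source of Ref. [1].

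| | Ref. [1] | Design A | Design B |
|---|---|---|---|
| s_x, s_y, s_z | – | 150, 22, 400 | 400, 50, 400 |
| Pairs per run | ≈ 7.8 × 10³ (inferred) | 8.5 × 10³ | 1.4 × 10³ |
| Δx | 430 | 31 (38) | 12 (12) |
| Δy | 390 | 24 (40) | 21 (24) |
| Δz | 370 | 12 (18) | 12 (13) |
| Visibility | 0.35 | 0.61 (0.50) | 0.90 (0.89) |
| θ₀ (rad) | – | 0.56 | 0.09 |

These are predictions, and we report no experiment or simulation. Reaching them requires a better detector than that of Refs. [1, 2], whose resolution is 120 µm horizontally and 12 µm vertically. With that detector, design A would give a resolution of 0.13–0.17 mm and a visibility of 0.42, still ahead of Ref. [1] on both counts. The velocity field of the clouds must also be controlled to about ħ/2ms_z = 20 µm/s. This is three times finer than the velocity spread reached by lensing rubidium condensates [12].

In conclusion, focusing and edge-on collision make the resolution of atomic ghost imaging a design parameter, at a cost in flux given by Eqs. (5) and (6). The sharp constant remains open, as does the bound for reconstructions outside the class considered here.

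---

[1] R. I. Khakimov *et al.*, Nature **540**, 100 (2016), arXiv:1607.02240.
[2] S. S. Hodgman, W. Bu, S. B. Mann, R. I. Khakimov, and A. G. Truscott, Phys. Rev. Lett. **122**, 233601 (2019), arXiv:1901.06810.
[3] A. Trimeche *et al.*, arXiv:2003.02186.
[4] S. Bogdanov *et al.*, arXiv:2509.14950.
[5] H. P. Yuen, Phys. Rev. Lett. **51**, 719 (1983).
[6] H. Ammann and N. Christensen, Phys. Rev. Lett. **78**, 2088 (1997).
[7] T. B. Pittman *et al.*, Phys. Rev. A **53**, 2804 (1996).
[8] J. Chwedeńczuk *et al.*, Phys. Rev. A **78**, 053605 (2008), arXiv:0807.3435.
[9] M. Ögren and K. V. Kheruntsyan, Phys. Rev. A **79**, 021606 (2009), arXiv:0807.5062.
[10] P. Ziń and T. Wasak, Phys. Rev. A **97**, 043620 (2018), arXiv:1703.05516.
[11] J. C. Goodrich *et al.*, arXiv:2412.09833.
[12] C. Deppner *et al.*, Phys. Rev. Lett. **127**, 100401 (2021).
[13] S. Moal *et al.*, Phys. Rev. Lett. **96**, 023203 (2006).
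[14] U. Niederer, Helv. Phys. Acta **45**, 802 (1972).
[15] J. Bourgain, Int. Math. Res. Not. **1998**, 253 (1998).

## SUPPLEMENTARY MATERIALS

### Model and parameters

From Ref. [1] we take N = 10⁶, k = 4.10 µm⁻¹ and T = 416 ms. Then ħT/m = (81.2 µm)², R = 27.1 mm, and the drop is H = gT²/2 = 0.85 m. The mask lies directly above the detector.

The collision takes place in the m_J = +1 state, where a = 7.512 nm [13] and Penning ionisation is suppressed. The atoms are then transferred to m_J = 0 without recoil.

We now set ħ = m = 1 and work in the falling frame, with the collision centred on t = 0. Let ψ be the condensate wave function, normalised to one and evolving freely, and let G be the free propagator. To first order in the interaction [8, 10], the amplitude for finding scattered atoms at (**X**₁, t₁) and (**X**₂, t₂) is

$$M=-4\pi i aN\int dt\,d^3\rho\;G(\mathbf X_1-\boldsymbol\rho,t_1-t)\,G(\mathbf X_2-\boldsymbol\rho,t_2-t)\,\psi(\boldsymbol\rho,t)^2. \tag{7}$$

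An atom reaching the detector at time t has mean velocity **u** = **X**/t, with u_z = gt/2 − H/t. It crosses the detector plane at speed w = gt/2 + H/t, which far exceeds the velocity spread, so the count rate is w times the density. Since w d²X dt = t³d³u, the mean number of pairs is

$$dY=\tfrac12|A|^2\,d^3u_1\,d^3u_2,\qquad A=(t_1t_2)^{3/2}M.$$

### Matter-wave lens

Set μ = 1 − t/T, t′ = t/μ and **ρ**′ = **ρ**/μ. By the lens symmetry of the Schrödinger equation [14], any free solution can be written for t < T as

$$\psi(\boldsymbol\rho,t)=\mu^{-3/2}e^{-i\rho^2/2(T-t)}\,\phi(\boldsymbol\rho',t'),$$

where φ is another free solution. If φ is collimated, ψ is focused at time T.

Define λ_j = 1/t_j − 1/T. Then t_j − t = μt_j(1 − λ_jt′) and d³ρ dt = μ⁵d³ρ′dt′. Expanding the squares gives

$$\frac{|\mathbf X_j-\boldsymbol\rho|^2}{2(t_j-t)}-\frac{\rho^2}{2(T-t)}=\frac{u_j^2(t_j+t')}2-\mathbf u_j\cdot\boldsymbol\rho'+\frac{\lambda_j|\boldsymbol\rho'-\mathbf u_jt'|^2}{2(1-\lambda_jt')}.$$

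Up to an overall phase, Eq. (7) therefore becomes

$$A=\frac{4\pi aN}{(2\pi)^3}\int dt'd^3\rho'\;Je^{iW}\,\phi^2\,e^{\,i(u_1^2+u_2^2)t'/2-i(\mathbf u_1+\mathbf u_2)\cdot\boldsymbol\rho'}, \tag{8}$$

$$J=\Big(1+\frac{t'}T\Big)\prod_j(1-\lambda_jt')^{-3/2},\qquad W=\sum_j\frac{\lambda_j|\boldsymbol\rho'-\mathbf u_jt'|^2}{2(1-\lambda_jt')}.$$

Solving u_z = gt/2 − H/t gives Tλ_j = √(1+ζ_j²) − 1 − ζ_j, where ζ_j = u_{jz}/gT. For a pair, ζ₁ ≈ −ζ₂ = ζ = (R/2H)n_z = 0.016n_z. The defocus terms λ_jρ′² of the two atoms thus cancel to first order in ζ, leaving

$$W\simeq 2\zeta k t'\,\mathbf n\cdot\boldsymbol\rho'/T. \tag{9}$$

The *weak-collision model* is Eq. (8) with J = 1 and W = 0. For a source of size s it requires s ≪ R, |ζ|s² ≪ T and a small mean-field phase. In this model the detector records the momentum distribution of pairs scattered from φ, as though the flight time were infinite.

Write **u**₁,₂ = **K**/2 ± q**n**, and let Ψ(**K**, **p**) = φ̂(**K**/2 + **p**) φ̂(**K**/2 − **p**), where φ̂ is the normalised momentum wave function. The time integral in Eq. (8) gives 2πδ(q² − p²), so A = aNF/2πq and

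$$dY=\frac{a^2N^2}{2\pi}\,|F(\mathbf K,q)|^2\,d^3K\,dq\,\frac{d\Omega_{\mathbf n}}{4\pi},\qquad F=\int_{|\mathbf p|=q}\Psi\,d\mathcal S. \tag{10}$$

Here d𝒮 is the area element. The variables of Eq. (1) are **ε** = T**K** and δ = 2T(q − k).

### Correlation function

Take φ = (φ₊ + φ₋)/√2, with φ̂_± ∝ exp[−Σ_i s_i²(p_i ∓ kδ_{iz})²]. Only the cross terms of Ψ reach q ≈ k. They contribute equally to F and factorise:

$$F=C(\mathbf K)\int_{|\mathbf p|=q}\hat\chi(\mathbf p)\,d\mathcal S,\qquad |C|^2\propto e^{-\sum_i s_i^2K_i^2},$$

with C and χ normalised. This proves the independence stated in the main text and gives σ_i = T/√2 s_i.

The relative wave packet χ is a Gaussian with position variances 2s_i². It moves at speed 2k and has energy q². Its value at the origin is

$$\chi(0,t)=(2\pi)^{-3/2}\int dq\;e^{-iq^2t}\int_{|\mathbf p|=q}\hat\chi\,d\mathcal S.$$

We drop relative corrections of order σ_x/R and σ_z/R, which include the spreading along x and z. Parseval's theorem then gives Y = 4πa²N²k∫|χ(0,t)|²dt. The spread of q² equals the frequency spread of χ(0,t).

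With ξ = kt/s_z, and with the carrier frequency removed,

$$\chi(0,t)=\frac{e^{-\xi^2/2}\,(1+i\xi/2\gamma)^{-1/2}}{(4\pi)^{3/4}(s_xs_ys_z)^{1/2}}.$$

It follows that

$$Y=\frac{a^2N^2}{2s_xs_y}\left\langle(1+\xi^2/4\gamma^2)^{-1/2}\right\rangle,$$

where ξ is normally distributed with variance 1/2. Jensen's inequality gives the yield in Eq. (2). For s_x = s_z = s and γ = 8^{-1/2}, that bound is 2^{-3/4}a²N²k^{1/2}s^{-3/2}. Substituting σ/R = 1/(√2 ks) gives Eq. (5).

The frequency variance of a function |χ|e^{iϑ} is ⟨(∂ ln|χ|)²⟩ + Var(∂ϑ), with averages weighted by |χ|². In the variable ξ, three bounds hold:

- |∂ ln|χ|| ≤ |ξ|(1 + 1/8γ²).
- ⟨ξ²⟩ ≤ 1/2, because the factor multiplying the Gaussian decreases with |ξ|.
- ∂ϑ = −γ/(4γ² + ξ²) lies in an interval of length 1/4γ, so its variance is at most 1/64γ².

The total variance is at most ½[(1 + 1/8γ²)² + 1/32γ²] ≤ ½(1 + 1/7γ²)². Since δ = T(q² − k²)/k to the same accuracy, the bound on σ_r follows. The small mean of δ is absorbed into R.

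### Ghost image

Equations (1) and (3) give x̂₁ − x₁ = −ε_x and ẑ₁ − z₁ = −ε_z. Neither y₁ − y₂ = (2R + δ)n_y nor x₂ nor z₂ contains ε_y, so ŷ₁ − y₁ is independent of ε_y. To first order in the remaining small quantities,

$$2\sqrt{R^2-x_2^2-z_2^2}=2Rn_y+\frac{n_x\epsilon_x+n_z\epsilon_z-(1-n_y^2)\,\delta}{n_y}.$$

Hence

$$\hat y_1-y_1=\frac{n_x\epsilon_x+n_z\epsilon_z-\delta}{n_y}, \tag{11}$$

and independence gives Eq. (4). The neglected terms are of order σ²/Rn_y³, which is below 1 µm for both designs.

Opposite values of u_z correspond to t₁t₂ = T². The reference atom therefore also predicts t₁, and its count is entered at the mask position (t₁/T)(x̂₁, ŷ₁). This scale factor differs from one by less than 2%.

### Bound on the pair number

We now prove the theorem. Applying the Cauchy-Schwarz inequality on an energy shell is a standard step in bilinear estimates for the Schrödinger equation [15]. We combine it with a moving Gaussian window, so that no assumption on φ is needed.

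Let ⊥ denote the two chosen components and put κ = σ/T. By translating φ̂, we may assume ⟨K_⊥²⟩ ≤ 2κ² over the selected pairs.

*Step 1: a weighted yield.* For widths b and ℓ and for **c** ∈ ℝ², define

$$B_{\mathbf c}=e^{-|\mathbf p_\perp-\mathbf c|^2/b^2},\qquad E_{\mathbf c}=e^{-|\mathbf p_\perp-\mathbf c|^2/\ell^2},\qquad S=\sup_{q\le k,\;\mathbf c}\int_{|\mathbf p|=q}E_{\mathbf c}\,d\mathcal S.$$

The integral Z = ∫(E_cB_c)^{1/2}d²c = 2π/(b⁻² + ℓ⁻²) does not depend on **p**. Therefore

$$F=Z^{-1}\int F_{\mathbf c}\,d^2c,\qquad F_{\mathbf c}=\int_{|\mathbf p|=q}(E_{\mathbf c}B_{\mathbf c})^{1/2}\,\Psi\,d\mathcal S.$$

By the Cauchy-Schwarz inequality, |F_c|² ≤ S∫B_c|Ψ|²d𝒮 for q ≤ k.

Let ‖·‖ be the L² norm with measure exp(−K_⊥²/4b²) d³K dq on q ≤ k. For **p**₁,₂ = **K**/2 ± **p**, the parallelogram law gives

$$e^{-K_\perp^2/4b^2}B_{\mathbf c}=e^{-|\mathbf p_{1\perp}-\mathbf c|^2/2b^2}\;e^{-|\mathbf p_{2\perp}+\mathbf c|^2/2b^2}.$$

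Thus ‖F_c‖² ≤ S P(**c**)P(−**c**), where

$$P(\mathbf c)=\int|\hat\phi(\mathbf p)|^2e^{-|\mathbf p_\perp-\mathbf c|^2/2b^2}d^3p,\qquad \int P\,d^2c=2\pi b^2.$$

The triangle inequality, followed by the Cauchy-Schwarz inequality in **c**, gives

$$\|F\|\le \frac{S^{1/2}\,2\pi b^2}{Z}=S^{1/2}\left(1+\frac{b^2}{\ell^2}\right).$$

By Jensen's inequality, the selected pairs have total weight at least Y exp(−κ²/2b²). Equation (10) now yields

$$Y\le\frac{a^2N^2}{2\pi}\,S\left(1+\frac{b^2}{\ell^2}\right)^2e^{\kappa^2/2b^2}. \tag{12}$$

*Step 2: the geometric factor.* Choose the first axis along **c**. Write **p**_⊥ = (ϱ cos ν, p′) with ϱ = √(q² − p′²), so that d𝒮 = q dp′dν. Then

$$\int E_{\mathbf c}\,d\mathcal S=q\int_{-q}^{q}dp'\,e^{-p'^2/\ell^2}\int_0^{2\pi}d\nu\;e^{-(\varrho\cos\nu-c)^2/\ell^2}.$$

The inner integrand exceeds a level h when ϱ cos ν lies in an interval of length L = 2ℓ√(ln(1/h)). The corresponding set of angles is largest when that interval sits at an end of [−ϱ, ϱ]. Its measure is therefore at most 4 arcsin min(1, √(L/2ϱ)).

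Integrating over 0 < h < 1, with dominated convergence, bounds the inner integral by (4Γ(5/4) + o(1))√(ℓ/ϱ) as ϱ/ℓ → ∞. This bound is uniform in c.

For q ≫ ℓ we have ϱ = q(1 − o(1)) on |p′| ≤ ℓ(q/ℓ)^{1/4}, and the remaining range of p′ is exponentially suppressed. For bounded q/ℓ the whole integral is at most 4πq² = O(ℓ²). Together these give

$$S\le\big(4\sqrt\pi\,\Gamma(5/4)+o(1)\big)\,k^{1/2}\ell^{3/2}\qquad(\ell/k\to0).$$

*Step 3: the constant.* Put b² = 2κ²/3 and ℓ² = 10κ²/9 in Eq. (12). The coefficient of a²N²k^{1/2}κ^{3/2} is

$$\frac{2\,\Gamma(5/4)}{\sqrt\pi}\left(\frac{10}9\right)^{3/4}\left(\frac85\right)^2e^{3/4}=5.998\ldots<6.$$

Since κ/k = σ/R, this proves Eq. (6). ∎

### Image resolution and visibility

The corrections in this section are leading-order estimates and form no part of the theorem. Multiplying a real source amplitude by a phase adds the variance of the phase gradient to the variance of the conjugate momentum or energy. We treat two such phases and add their rms contributions linearly, which is the worst case.

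*Arrival times.* In the source, kt′ has rms value s_z/√2 and ρ′_i has rms value s_i/√2. Equation (9) then contributes √2|ζn_i|s_z to ε_i. To the numerator of Eq. (11) it contributes

$$\sqrt2\,|\zeta|\Big[(1-n_y^2)^2s_z^2+\sum_i n_i^2s_i^2\Big]^{1/2}.$$

Over the field of Table I, these are below 2 µm for ε_x, 5 µm for ε_z and 6 µm for the numerator.

*Mean field.* We integrate the Gross-Pitaevskii potential along straight trajectories, starting with the cloud centres at ∓2s_z. Only 0.2% of the collision would precede this instant, and we neglect it.

Let α = (z − kt)/s_z, β = (z + kt)/s_z and Q = exp(−x²/2s_x² − y²/2s_y²). Let p and Φ denote the standard normal density and distribution function. The product φ₊φ₋ acquires the phase −θ₀Qh, where

$$\theta_0=\frac{aN}{ks_xs_y},\qquad h=\Phi(\beta)+\Phi(-\alpha)+\Big(2+\frac{\beta-\alpha}2\Big)\big[p(\alpha)+p(\beta)\big].$$

The first two terms of h come from the opposing cloud, and the last from each cloud's own density.

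Under the weight |φ₊φ₋|², the variables α and β are independent standard normals, ⟨Q²⟩ = 1/2 and ⟨(∂_xQ)²⟩ = 1/8s_x². Gaussian integration, together with the triangle inequality for h, gives

$$\langle h^2\rangle^{1/2}\le\sqrt{\tfrac76}+\sqrt{\tfrac{13}{3\sqrt3\,\pi}+\tfrac{17}{8\pi}}<2.3,$$

$$\langle(\partial_\alpha h)^2\rangle=\langle(\partial_\beta h)^2\rangle=\frac7{4\sqrt3\,\pi}+\frac5{16\pi}=0.421.$$

The contribution to ε_x is therefore at most 1.15θ₀σ_x. The contributions to ε_z and δ, summed in quadrature, are at most 1.3θ₀σ_z. These values give the entries in parentheses in Table I, without any readjustment of the lens.

For design A, the estimate omits corrections of relative order 1/γ = 0.2, and of order s_y/s_z = 0.06 from the passage of the scattered atoms through the sheet. Depletion of the condensates is 2Y/N < 2%.

*Visibility.* We accept a coincidence when |z₁ + z₂| ≤ Δz. This retains a true partner with probability 0.683.

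The heights of the 2Y halo atoms are uniform on [−R, R], so on average 2YΔz/R unrelated atoms fall inside the window. Let f be the fraction of the halo's circumference at that height which the mask transmits, and let η be the detection efficiency. Per reference count, the background is B = 2ηfYΔz/R, and the intensity inside an open region is I = B + 0.683η. The visibility, defined as in Ref. [1], is

$$V=\frac{I-B}{I+B}=\frac1{1+5.86\,fY\Delta z/R}. \tag{13}$$

This formula neglects dark counts and the blurring of fine features.

Ref. [1] quotes between 50 and 250 atoms per halo. We read these as detected counts at η = 0.1, which is the reading least favourable to our comparison. Linear interpolation over the eleven halos then gives 7.8 × 10³ pairs per run, and a pair-weighted mean of 850 pairs per halo. With Δz = 0.37 mm and f = 0.03, Eq. (13) gives V = 0.33, close to the measured 0.35. Table I uses the same f.

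*Detector.* We treat the quoted resolutions, 120 µm and 12 µm, as independent rms errors and propagate them through Eq. (3). For design A, including the corrections above, this gives Δx = 126 µm, Δy ≤ 165 µm and Δz = 25 µm. Equation (13) then gives V = 0.42.
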